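\documentclass{llncs}
\usepackage{amssymb,amsmath,paralist,times}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Buchi}{\textsf{B\"uchi}}
\newcommand{\Parity}{\mathsf{Parity}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Attr}{\mathsf{Attr}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\view}{\mathsf{view}}

\title{Games with Many Weak Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study stochastic games on graphs between a team of controllers and a team of
adversaries, all with partial observation, whose strategies are quantified in an
arbitrary order. The general decidability results known for such games require
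that all players be ordered by their information, or that there be only two players.
We show that if each team may toss coins, then no relation between the information
of the two teams is needed. When the $k$ controllers form one chain of information
and the $m$ adversaries form another, it is decidable whether the controllers can
satisfy a parity objective surely and a B\"uchi objective almost surely. These games
are determined with finite-memory strategies, so the order of the quantifiers is
irrelevant, and the problem is $(k+m)$-EXPTIME-complete however the two chains are
related. We then determine, for every information pattern, quantifier prefix and
$\omega$-regular objective, whether almost-sure winning is decidable. Against
finite-state adversaries the coins are unnecessary, and the same complexity bounds
hold for pure controllers.
\end{abstract}

\section{Introduction}

\noindent{\bf Games with partial observation.}
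The synthesis of a system with several components can be phrased as a game on a
finite graph. The components to be built are existential players, which we call
\emph{controllers}. The others are universal players, which we call
\emph{adversaries}. Each component reads only some of the variables, so each player
has partial observation. Two controllers with incomparable observations already make
safety undecidable~\cite{PR79,PR90}. If the controllers form a \emph{chain}, that is,
if they are linearly ordered by their information, then all $\omega$-regular
objectives are decidable~\cite{PR90,KV01,FS05}. In these classical results the
opponent sees everything.

\smallskip\noindent{\bf Weak adversaries.}
Chatterjee and Doyen~\cite{CD14} asked which games remain decidable when the
adversaries have partial observation too. They solved games with one partially
informed and one perfectly informed player on each side, provided that the partially
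informed adversary knows more than the partially informed controller. They also
showed that non-elementary memory is needed when this order is reversed.
Berthon et al.~\cite{BMMRV21} extended the decidability result to any number of
players, as long as each strategy observes at least as much as those quantified
before it. The players of both sides must then lie on a single chain, and a
controller can keep no secret from an adversary who responds to him. Yet such
secrets are the main reason to model an adversary as weak.

\smallskip\noindent{\bf Pure vs randomized strategies.}
The results above are about pure strategies, as are the main results
of~\cite{CD12,CLS18}. For randomized strategies, Bertrand, Genest and
Gimbert~\cite{BGG17} proved that almost-sure B\"uchi games between \emph{two}
players are determined and 2-EXPTIME-complete, whatever the players observe. Thus
one theory allows many players on a single chain, and the other allows unrelated
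observations but only two players. We prove a common generalization, and show that
it marks the limit of decidability. In our model each team has its own coins, which
its members see and the other team does not.

\smallskip\noindent{\bf Results.} We prove the following.
\begin{compactenum}
\item \emph{Two chains.} Suppose that the $k$ controllers form a chain and that the
$m$ adversaries form a chain. Nothing is assumed across the teams. The controllers
must satisfy a parity objective on all plays and a B\"uchi objective with
probability~$1$; neither objective need be visible. Then one of the teams has a
finite-memory strategy that succeeds against all strategies of the other, and the
winner can be computed in $(k+m)$-EXPTIME (Theorem~\ref{thm:upper}). For every way of
relating two strict chains the bound is tight, already for reachability
(Theorem~\ref{thm:lower}). With a trivial B\"uchi objective the problem is
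hierarchical distributed synthesis. With $k=m=1$ and a trivial parity objective it is
the problem of~\cite{BGG17}.

\item \emph{The decidability frontier.} We classify almost-sure winning, and by
duality positive winning, for all information patterns, quantifier prefixes and
$\omega$-regular objectives (Theorem~\ref{thm:class} and Table~\ref{tab}).
Incomparable information matters only \emph{within} a team.

\item \emph{The role of the coins.} Against finite-memory adversaries, pure
controllers win exactly the same games with two chains, so no coins are needed
(Theorem~\ref{thm:pure}). Against unrestricted adversaries, independent coins in
place of shared ones make the problem undecidable, even for three blind players
(Theorem~\ref{thm:indep}).
\end{compactenum}
We do not address pure controllers facing adversaries with infinite memory.

\begin{table}[t]
\centering
{\small
\begin{tabular}{|l|c|c|c|}
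\hline
 & Both teams & Only the controllers & The controllers\\
Objective & are chains & are a chain & are not a chain\\
\hline
Clopen & decidable & decidable & decidable\\
Closed, not open & decidable & decidable & undecidable\\
Det.\ B\"uchi, not closed & {\bf\boldmath $(k+m)$-EXPTIME-c} & undecidable & undecidable\\
Other $\omega$-regular & undecidable & undecidable & undecidable\\
\hline
\end{tabular}}
\medskip
\caption{Almost-sure winning, for any quantifier prefix. The two chains have $k$ and
$m$ levels of information. The boldface entry, which covers reachability, is the main
result. The other entries follow from classical theorems by short reductions.}
\label{tab}
\end{table}

\smallskip\noindent{\bf Techniques and related work.}
The classical way to remove a player from a chain keeps one behavior for each state
of his knowledge. Against a weak adversary, the team must keep enough behaviors to
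remain unpredictable. Tree automata do not capture this requirement directly, because
the two teams label unrelated trees of observations. One can fix a finite-memory
strategy for one team and compute a response, but then each memory bound depends on
the other. We break this circle in Lemma~\ref{lem:elim}: the private memory that a
controller needs is bounded \emph{independently of the adversaries}.

Several ingredients are borrowed. Signatures are from~\cite{SE89,EJ91}. Actions that
prescribe the move of a better informed player appear in~\cite{CD14,NMT13}. The
adversary who guesses when to switch to a surely winning strategy is
from~\cite{BGG17}, our summaries resemble those for pushdown games~\cite{Wal01}, and
the lower bound uses nested counters in the tradition of~\cite{PR79,PR90}.
Sure and almost-sure objectives have been combined under perfect
observation~\cite{BRR17,CP19,DG26}. Teams have been studied in probabilistic
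environments~\cite{Sch06}, against other teams over a finite horizon~\cite{KNM21},
and with independent coins when the state is visible~\cite{BHMST26}.

\smallskip\noindent{\bf Applications.}
We solve a randomized version of the sequential synthesis problem of~\cite{CD14},
with any number of stages, in which the external modules need not see the variables
of the other modules. We also obtain new results for two-player stochastic games
with pure strategies, and for synthesis against fair schedulers with partial observation.

\smallskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:def} defines the games. Section~\ref{sec:chains} proves the upper
and lower bounds for two chains, and Section~\ref{sec:class} gives the
classification. Section~\ref{sec:coins} treats pure strategies and independent coins.
The applications are in Section~\ref{sec:app}.

\section{Definitions}\label{sec:def}

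\subsection{Games with two teams}

\paragraph{Games}
There are $\ell=k+m$ players, where $k,m\geq1$. Players $1,\dots,k$ are the
controllers and the others are the adversaries. Player~$i$ has a finite set $A_i$ of
actions. Let $A=A_1\times\dots\times A_k$ and $B=A_{k+1}\times\dots\times A_\ell$.
A \emph{game} $G=\tuple{Q,q_0,\delta}$ has a finite set $Q$ of states, an initial
state $q_0$, and a probability distribution $\delta(q,a,b)$ on $Q$ for all $q\in Q$,
$a\in A$, $b\in B$. We write $q\xrightarrow{a,b}q'$ if $\delta(q,a,b)(q')>0$, and
$q\xrightarrow{a}q'$ if this holds for some~$b$.

\paragraph{Observations}
Player~$i$ has a partition $\Obs_i$ of $Q$. The class of $q$ is $\obs_i(q)$, and
$\obs_i$ applies to sequences letter by letter. Player~$i$ is \emph{less informed}
than player~$j$ if $\Obs_j$ refines $\Obs_i$. A team is a \emph{chain} if any two of
its members are comparable. We number the members of a chain from the most informed to
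the least informed.

A \emph{pattern} consists of $k$, $m$ and a preorder $\preceq$ on the players. A game
\emph{conforms} to it if $i$ is less informed than $j$ whenever $i\preceq j$. A team
is a chain of the pattern if $\preceq$ is total on it, and a \emph{strict} chain if
moreover no two of its members are equivalent.

\paragraph{Pure strategies}
A pure strategy of player~$i$ is a function $\Obs_i^+\to A_i$. A \emph{profile} of a
team gives a pure strategy to each member. We view a profile $x=(x_1,\dots,x_k)$ of
the controllers as a function $Q^+\to A$, and a profile $y$ of the adversaries as a
function $Q^+\to B$. Let $Y$ be the set of profiles of the adversaries.

The \emph{residuals} of $y$ are the profiles $h\mapsto y(gh)$ for $g\in Q^*$. For
$\beta\in B^n$, the profile $\beta\cdot y$ plays $\beta$ in rounds $0,\dots,n-1$, and
$y(q_n\dots q_t)$ in round $t\geq n$.

\paragraph{Randomized strategies}
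Each team has a \emph{seed}, uniform in $[0,1]$, and the two seeds are independent.
A \emph{strategy} $\sigma_i$ of player~$i$ is a Borel map from the seed of his team to
his pure strategies. We write $\sigma=(\sigma_1,\dots,\sigma_k)$ and
$\tau=(\sigma_{k+1},\dots,\sigma_\ell)$ for the strategies of the teams. A team
strategy has \emph{finite memory} if the seed is read as a sequence of independent
uniform \emph{coins} from a finite set, one per round, and each member computes his
actions by a finite transducer from the coins and his observations. A finite-memory
profile has finitely many residuals, each with finite memory.

\paragraph{Outcome}
A \emph{history} (resp., \emph{play}) is a finite (resp., infinite) sequence
$q_0q_1\dots$ of states that starts in the initial state. It is \emph{consistent}
with $x$ if $q_t\xrightarrow{x(q_0\dots q_t)}q_{t+1}$ for all~$t$. Profiles $x,y$
induce the usual probability measure $\Prb^{x,y}$ on plays, and
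$\Prb^{\sigma,\tau}$ is its average over the seeds.

\paragraph{Objectives}
For $\T\subseteq Q$, the objectives $\Reach(\T)$ and $\Buchi(\T)$ contain the plays
that visit $\T$ at least once and infinitely often, respectively. For
$p:Q\to\mathbb N$, the objective $\Parity(p)$ contains the plays in which the least
priority seen infinitely often is even. A language $L\subseteq\Gamma^\omega$ and a
coloring $Q\to\Gamma$ define the objective of producing a color sequence in~$L$.
When we add components to the states of a game, the players observe only the original
component. In this way reachability, and every language of a deterministic B\"uchi
automaton, reduce to B\"uchi objectives.

\paragraph{Decision problems}
A \emph{quantifier prefix} lists $\sigma_1,\dots,\sigma_\ell$ in any order, with
$\exists$ for controllers and $\forall$ for adversaries. The \emph{almost-sure
problem} for an objective $\alpha$ asks whether the condition
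$\Prb^{\sigma,\tau}(\alpha)=1$ holds under the prefix.

Given $p$, a profile $x$ is \emph{correct} if all plays consistent with $x$ are in
$\Parity(p)$, and $\sigma$ is correct if it gives a correct profile for every seed.
The \emph{combined problem} for $p$ and $\T$ asks whether the condition
\[
\sigma\text{ is correct}\quad\text{and}\quad\Prb^{\sigma,\tau}(\Buchi(\T))=1
\]
holds under the prefix. A strategy $\sigma$ is \emph{winning} if this condition holds
for all $\tau$, and $\tau$ is \emph{spoiling} if it fails for all~$\sigma$. If a
winning (resp., spoiling) strategy exists, then the answer is {\sc Yes} (resp.,
{\sc No}) for every prefix.

\subsection{Related models}

\paragraph{Parity games}
In a finite turn-based parity game with perfect observation, one of the two players
has a memoryless winning strategy~\cite{EJ91}. It can be computed in time $n^{O(c)}$,
where $n$ is the size of the game and $c$ the number of priorities.

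\paragraph{Monitors}
Suppose that the controllers form a chain. A finite or infinite word
$(a_0,o_1)(a_1,o_2)\dots$ over $A\times\Obs_1$ \emph{matches} a history or play
$q_0q_1\dots$ with one transition per letter if
$q_t\xrightarrow{a_t}q_{t+1}\in o_{t+1}$ for all~$t$. The words that match some play
outside $\Parity(p)$ are accepted by a nondeterministic B\"uchi automaton with
$O(|Q|^2)$ states. We determinize it~\cite{Pit07}, complement it, and take the product
with the subset construction.

The result is a deterministic parity automaton $\tuple{D,d_0,\Delta,\Omega}$, the
\emph{monitor}, with $2^{\mathrm{poly}(|Q|)}$ states and $\mathrm{poly}(|Q|)$
priorities. It accepts a word if and only if all matching plays are in $\Parity(p)$.
The state $d$ reached on a finite word carries the set $K(d)$ of last states of the
matching histories.

Let $U=\obs_1(q_0)\cdot\Obs_1^*$, viewed as a tree. A sequence $u=o_0\dots o_n\in U$
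determines the observations of all controllers, so a profile $x$ gives it a joint
action $x(u)$. Let $d_x(u)$ be the state of the monitor after
$(x(o_0),o_1)\dots(x(o_0\dots o_{n-1}),o_n)$. The definitions give:
\begin{compactitem}
\item[(M1)] $K(d_x(u))$ is the set of last states of the histories $h$ consistent with
$x$ such that $\obs_1(h)=u$.
\item[(M2)] $x$ is correct if and only if the states $d_x(u)$ satisfy the parity
condition $\Omega$ along every infinite branch of~$U$.
\end{compactitem}

\section{Games with Two Chains of Players}\label{sec:chains}

We remove the controllers one by one until a single one is left, and solve the
remaining game by a parity game with perfect observation. If the last controller
loses, we obtain a family of profiles of the adversaries that defeats him. The main
point is that the same family defeats the original team.

\begin{theorem}[Upper bounds]\label{thm:upper}
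Let $G$ be a game in which the controllers form a chain, with priority function $p$
and target set~$\T$.
\begin{compactenum}
\item Either the controllers have a finite-memory winning strategy, or the adversaries
have a spoiling strategy.
\item If the adversaries also form a chain, then the spoiling strategy can be chosen
with finite memory, and the combined problem can be solved in $(k+m)$-EXPTIME.
\end{compactenum}
\end{theorem}

\subsection{Witnesses}

Fix a profile $x$. For $y\in Y$, a \emph{$y$-extension} of a history $q_0\dots q_n$
is a history $q_0\dots q_{n'}$ with $n'\geq n$ such that
\[
q_t\xrightarrow{\;x(q_0\dots q_t),\;y(q_n\dots q_t)\;}q_{t+1}
\qquad\text{for all } n\leq t<n'.
\]
Thus the adversaries start $y$ afresh in $q_n$. For $F\subseteq Y$, we call $x$ an
\emph{$F$-witness} if it is correct and, for every $y\in F$, every history consistent
with $x$ has a $y$-extension that ends in~$\T$.

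\begin{lemma}\label{lem:spoil}
Let $F\subseteq Y$ be nonempty and countable. If there is no $F$-witness, then every
strategy $\tau$ that gives positive probability to each profile $\beta\cdot y$, for
$\beta\in B^*$ and $y\in F$, is spoiling. If $F$ is a finite set of finite-memory
profiles, then some such $\tau$ has finite memory.
\end{lemma}

\begin{proof}
Let $x$ be a correct profile. There are $y\in F$ and a history $h$ consistent with $x$
that has no $y$-extension ending in $\T$. Let $\beta$ list actions of the adversaries
that enable the transitions of $h$. Under $x$ and $\beta\cdot y$, the history $h$ has
positive probability, and $\T$ is never visited after it. Hence
$\Prb^{x,\tau}(\Buchi(\T))<1$. Averaging over the seed gives the same for every
correct~$\sigma$.

For the last claim, use coins in $B\cup F$. The adversaries play the coin as long as
it lies in $B$, and switch forever to the first $y\in F$ that is drawn.
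\qed
\end{proof}

\subsection{Removing a controller}

Let $k\geq2$. We construct a game $G'$ without controller~$1$. The construction does
not depend on the observations of the adversaries. Let $\Mem=D\times\{0,1\}$.
\begin{compactitem}
\item The set of states is $Q\times\Mem$, and the initial state is $(q_0,d_0,0)$.
Observations, priorities and targets are read from the first component.
\item An action of controller~$2$ is a triple $(a_2,f,g)$ with $a_2\in A_2$,
$f:\Mem\to A_1$ and $g:\Mem\times\Obs_1\to\{0,1\}$. The other players keep their actions.
\item In state $(q,d,e)$, let $a=(f(d,e),a_2,\dots,a_k)$ be the \emph{simulated}
action, and let $b$ be the action of the adversaries. With probability
$\delta(q,a,b)(q')$ the next state is $(q',\Delta(d,(a,o)),g(d,e,o))$, where
$o=\obs_1(q')$.
\end{compactitem}
Intuitively, controller~$1$ remembers only the state of the monitor and one bit, and
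controller~$2$ tells him how to use them. The set $Y$ is the same in $G$ and~$G'$.

\begin{lemma}\label{lem:elim}
\begin{compactenum}[(a)]
\item Every strategy of the controllers in $G'$ induces one in $G$ that has, up to
projection on $Q$, the same consistent plays and the same probabilities against
every~$\tau$. Purity and finite memory are preserved.
\item Let $F\subseteq Y$ be countable and closed under residuals. If $G$ has an
$F$-witness, then so does~$G'$.
\end{compactenum}
\end{lemma}

\begin{proof}
For (a), controller~$1$ knows the seed and the observations of his teammates, so he
can compute their actions in $G'$, including $f$ and $g$. He maintains $(d,e)$ himself
and plays $f(d,e)$.

For (b), let $x$ be an $F$-witness. Write $d(u)=d_x(u)$ and $\Omega(u)=\Omega(d(u))$.
Controller~$1$ will act on a fictitious sequence of observations. Normally he replaces
it in every round by an equivalent sequence that is best for the parity objective. The
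extra bit protects one sequence from replacement, which lets him follow a path to~$\T$.

\smallskip\noindent\emph{Signatures.}
For odd $c$, write $u\rhd_c u'$ if $u$ is a proper prefix of $u'$ and $c$ is the least
priority on the path of $U$ from $u$ (included) to $u'$ (excluded). By (M2) there is no
infinite $\rhd_c$-chain. Hence the ordinals
$\rk_c(u)=\sup\{\rk_c(u')+1\mid u\rhd_c u'\}$ are well defined.
Let $o\in\Obs_1$. If $\Omega(u)\geq c$, then $uo\rhd_c u'$ implies $u\rhd_c u'$. If
$\Omega(u)=c$, then $u\rhd_c uo$. So the tuples
$\sig_c(u)=(\rk_1(u),\rk_3(u),\dots,\rk_c(u))$, ordered lexicographically, satisfy
\begin{equation}\label{eq:sig}
\sig_c(uo)\leq\sig_c(u)\ \text{ if }\Omega(u)\geq c,\qquad
\sig_c(uo)<\sig_c(u)\ \text{ if }\Omega(u)=c.
\end{equation}
Each $u\in U$ \emph{projects} to a sequence in $\Obs_2^+$. For $v\in\Obs_2^+$ and
$d\in D$, consider the sequences $u\in U$ that project to $v$ and have $d(u)=d$. If
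there are any, let $\rep(v,d)$ be one that minimizes $\sig_c$ for the largest odd
priority $c$. It then minimizes $\sig_c$ for all odd priorities.

\smallskip\noindent\emph{A family of profiles.}
Let $\pi=(\pi_1,\pi_2,\dots)$ be any sequence with $\pi_n\in U$ of length $n+1$. Its
terms need not extend each other. For $v\in\Obs_2^{n+1}$, put
\[
\view(v,d,0)=\rep(v,d),\qquad \view(v,d,1)=\pi_n,
\]
with a fixed default value in $U$ when the right-hand side is undefined. In the profile
$x^\pi$ of $G'$, each controller $i\geq2$ plays according to $x_i$. In addition, after
observing $v\in\Obs_2^{n+1}$, controller~$2$ chooses $f$ and $g$ such that
\[
f(d,e)=x_1(\view(v,d,e)),\qquad
g(d,e,o)=1\iff\view(v,d,e)\cdot o=\pi_{n+1}.
\]
The actions of $x^\pi$ in rounds $0,\dots,n-1$ depend only on $\pi_1,\dots,\pi_n$.

Consider a history or play $(q_0,d_0,e_0)(q_1,d_1,e_1)\dots$ consistent with $x^\pi$.
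Let $o_t=\obs_1(q_t)$, $v_t=\obs_2(q_0\dots q_t)$ and $u_t=\view(v_t,d_t,e_t)$. We claim
that for all~$t$,
\begin{equation}\label{eq:inv}
u_t\text{ projects to }v_t,\quad d(u_t)=d_t,\quad
\text{and the simulated action is }x(u_t).
\end{equation}
The third statement follows from the first and the definition of $f$. The claim holds
for $u_0=o_0$. If it holds for $t$, then $u_to_{t+1}$ projects to $v_{t+1}$ and
$d(u_to_{t+1})=d_{t+1}$. If $e_{t+1}=1$, then $u_{t+1}=\pi_{t+1}=u_to_{t+1}$. Otherwise
$\rep(v_{t+1},d_{t+1})$ is defined and equals $u_{t+1}$. In both cases the claim holds
for $t+1$, and
\begin{equation}\label{eq:merge}
\sig_c(u_{t+1})\leq\sig_c(u_to_{t+1})\quad\text{for all odd priorities }c.
\end{equation}

\smallskip\noindent\emph{Every $x^\pi$ is correct.}
Suppose that on a consistent play the least priority $c$ that occurs infinitely often
in $\Omega(d_0)\Omega(d_1)\dots$ is odd. By \eqref{eq:sig}--\eqref{eq:merge}, the
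sequence $\sig_c(u_t)$ is eventually non-increasing and decreases infinitely often,
which is impossible. So the monitor accepts the word of simulated actions and actual
observations. This word matches $q_0q_1\dots$, which is therefore in $\Parity(p)$.

\smallskip\noindent\emph{Some $x^\pi$ is an $F$-witness.}
Enumerate the countably many pairs $(h',y)$ of a history of $G'$ and a profile in $F$.
We treat them in turn, each time fixing finitely many more terms of~$\pi$.

Suppose that $\pi_1,\dots,\pi_n$ are fixed when we come to $(h',y)$. By adding
arbitrary terms we may assume that $h'$ has at most $n$ transitions. Whether $h'$ is
consistent with $x^\pi$ is then determined, and if it is not there is nothing to do.
Otherwise, take any $y$-extension $h''$ of $h'$ with $n$ transitions in total. Let
$y'\in F$ be the residual of $y$ with which the adversaries continue from the last
state $(q_n,d_n,e_n)$ of $h''$. Let $u_n$ be as in~\eqref{eq:inv}.

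We have $q_n\in K(d_n)=K(d(u_n))$. By (M1), some history $h$ of $G$ is consistent with
$x$, ends in $q_n$, and has $\obs_1(h)=u_n$. Since $x$ is an $F$-witness, $h$ has a
$y'$-extension $hq_{n+1}\dots q_{n'}$ that ends in $\T$. Set
\[
\pi_t=u_n\cdot\obs_1(q_{n+1}\dots q_t)\qquad\text{for }n<t\leq n'.
\]
By induction on $t$, the history $h''$ can be prolonged along $q_{n+1}\dots q_t$, with
$e_t=1$ and $u_t=\pi_t$. Indeed, by \eqref{eq:inv} the simulated action in each round
$t\geq n$ is $x(u_t)=x(hq_{n+1}\dots q_t)$, and the adversaries play
$y'(q_n\dots q_t)$ in both games. We obtain a $y$-extension of $h'$ that ends in a
target state. Later terms of $\pi$ do not affect it.
\qed
\end{proof}

Call a quantity \emph{$j$-fold exponential} if it is bounded by a tower of $j$
exponentials in a polynomial of the size of $G$. The number of states of the monitor
depends only on the number of states of the game. Hence, by induction, after $j$
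removals the number of states is $j$-fold exponential, and the number of actions and
the time for the construction are $(j+1)$-fold exponential. In particular we recover
the following classical fact, which we shall apply to the adversaries.

\begin{corollary}\label{cor:sure}
For a chain of $k$ controllers, the existence of a correct profile can be decided in
$k$-EXPTIME. If there is one, then there is one with finite memory.
\end{corollary}

\begin{proof}
The correct profiles are the $\emptyset$-witnesses. Apply Lemma~\ref{lem:elim} $k-1$
times. By (M2), it remains to solve the parity game on the monitor in which one side
chooses actions and the other chooses observations. Its size is $k$-fold exponential,
and its number of priorities is $(k-1)$-fold exponential.
\qed
\end{proof}

\subsection{One controller}

Let $k=1$. We cut the plays into finite phases, and describe a phase by its possible
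outcomes in the monitor.

A \emph{position} is a pair $(c,d)$ where $d\in D$ has $K(d)\neq\emptyset$, and $c$ is
a priority of the monitor or $\infty$. The value $c$ records the least priority seen in
the phase. For $a\in A$ and $o\in\Obs_1$, let $d'=\Delta(d,(a,o))$. If
$K(d')\neq\emptyset$, then $(\min(c,\Omega(d')),d')$ is the \emph{$a$-successor} of
$(c,d)$ for~$o$. Every action has at least one successor.

A \emph{summary} is a set $S$ of positions with $c<\infty$. Let $\Attr(S)$ be the least
set that contains $S$ and contains every position at which some action has all its
successors in the set. From $\Attr(S)$, a memoryless \emph{attractor strategy} forces a
visit to $S$. An action is \emph{$S$-allowed} at a position if all its successors are
in $\Attr(S)$.

Let $q\in K(d)$ and $y\in Y$. An \emph{$(S,y)$-path from $(d,q)$} is a sequence
$(r_0,z_0)\dots(r_n,z_n)$ of states and positions, with $n\geq0$, $r_0=q$ and
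$z_0=(\infty,d)$, such that for each $t<n$ there is an action $a$ for which:
\begin{compactitem}
\item $a$ is $S$-allowed at $z_t$, and $r_t\xrightarrow{a,\,y(r_0\dots r_t)}r_{t+1}$;
\item $z_{t+1}$ is the $a$-successor of $z_t$ for $\obs_1(r_{t+1})$.
\end{compactitem}
The profile $y$ \emph{avoids} $(S,d,q)$ if no such path has $r_n\in\T$. The summary $S$
is \emph{feasible} at $d$ if $(\infty,d)\in\Attr(S)$ and, for every $q\in K(d)$, no
profile in $Y$ avoids $(S,d,q)$.

The \emph{phase game} $H$ is a parity game with perfect observation between Eve and
Adam that starts in $d_0$. In $d$, Eve chooses a summary $S$ that is feasible at $d$,
and loses if there is none. Adam chooses $(c,d')\in S$, the priority $c$ is emitted, and
the game continues in~$d'$. Eve wins if the least priority emitted infinitely often is even.

For each triple $(S,d,q)$ that can be avoided, choose one profile that avoids it. Let
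$F_0\subseteq Y$ be a finite nonempty set that contains the chosen profiles.

\begin{lemma}\label{lem:phase}
\begin{compactenum}[(a)]
\item If there is an $F_0$-witness, then Eve wins~$H$.
\item If Eve wins $H$, then the controller has a finite-memory winning strategy.
\end{compactenum}
\end{lemma}

\begin{proof}
For (a), let $x$ be an $F_0$-witness. In vertex $d$, Eve keeps a sequence $u\in U$ with
$d_x(u)=d$, initially $\obs_1(q_0)$. By (M1), for each $q\in K(d)$ some history
consistent with $x$ is observed as $u$ and ends in $q$. For each $y\in F_0$, choose a
$y$-extension of it that ends in $\T$. Let $N\geq1$ bound the number of transitions
added in these finitely many extensions.

Consider the words $w\in\Obs_1^*$ with $|w|\leq N$ and $K(d_x(uw))\neq\emptyset$. Let
$z(w)$ be the position reached from $(\infty,d)$ by playing $x$ and observing $w$ after
$u$, and let $S=\{z(w)\mid |w|=N\}$. By backward induction on $|w|$, every $z(w)$ is in
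$\Attr(S)$, and $x(uw)$ is $S$-allowed at $z(w)$ when $|w|<N$. The chosen extensions
thus give $(S,y)$-paths to $\T$. So no profile in $F_0$ avoids $(S,d,q)$, and by the
choice of $F_0$ no profile in $Y$ does. Hence $S$ is feasible at $d$. Eve plays $S$,
and when Adam answers $z(w)$ with $|w|=N$ she replaces $u$ by $uw$. She wins by~(M2).

For (b), fix a memoryless winning strategy $d\mapsto S_d$ of Eve on her winning
vertices. There is $N\geq1$ such that for all these $d$, all $q\in K(d)$ and all
$y\in Y$, some $(S_d,y)$-path from $(d,q)$ reaches $\T$ within $N$ steps. Indeed, the
paths with at most $N$ steps depend only on the first $N$ rounds of $y$, for which there
are finitely many possibilities. If no $N$ worked, K\"onig's Lemma would give a profile
that avoids some $(S_d,d,q)$.

The controller runs the monitor and plays in phases. A phase starts in the position
$(\infty,d)$, where $d$ is the current state of the monitor, and has two stages.
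\begin{compactenum}
\item For $N$ rounds, or until no action is $S_d$-allowed, he draws $a\in A$ uniformly.
He plays $a$ if it is $S_d$-allowed, and a fixed $S_d$-allowed action otherwise.
\item The position is still in $\Attr(S_d)$. He follows the attractor strategy until the
position is in $S_d$, and the phase ends.
\end{compactenum}
This strategy has finite memory. Each phase has at least one round, because
$(\infty,d)\in\Attr(S_d)\setminus S_d$. For every sequence of coins, the phases of a
consistent play form a play of $H$ that follows Eve's strategy. So the monitor accepts,
and the strategy is correct.

Fix $y\in Y$, and let $\eta$ be the least positive transition probability. Condition on
the history and the coins up to the start of a phase. The current state is in $K(d)$,
and the adversaries continue with a residual of $y$. Hence the phase visits $\T$ with
probability at least $(\eta/|A|)^N$. It follows that $\T$ is visited infinitely often
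with probability~$1$. Averaging over $y$ gives the same for every~$\tau$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Let $G_1$ be obtained from $G$ by removing $k-1$ controllers. Define $H$ and $F_0$ for
$G_1$. Let $F$ be the set of residuals of the profiles in $F_0$. It contains $F_0$, is
countable, and is closed under residuals.

If Eve wins $H$, then Lemmas~\ref{lem:phase}(b) and~\ref{lem:elim}(a) give a
finite-memory winning strategy in $G$. Otherwise $G_1$ has no $F$-witness by
Lemma~\ref{lem:phase}(a). Then $G$ has none by Lemma~\ref{lem:elim}(b), and
Lemma~\ref{lem:spoil} gives a spoiling strategy. This proves the first part.

Suppose now that the adversaries form a chain. Avoiding $(S,d,q)$ is a sure safety
objective for them, in a game whose states are the pairs $(r,z)$ of a state of $G_1$ and
a position. They observe $r$ as before, and must keep it outside the target. Their
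opponent chooses the action of the controller, and an action that is not $S$-allowed
leads to a safe sink. This game has $k$-fold exponential size. We apply
Corollary~\ref{cor:sure} to it, with the $m$ adversaries in the role of the controllers.
Thus avoidance can be decided in $(k+m)$-fold exponential time, and all profiles in
$F_0$ can be chosen with finite memory. Then $F$ is finite, and the spoiling strategy
has finite memory.

Finally, the number of summaries is $(k+1)$-fold exponential, and the number of
priorities of $H$ is $(k-1)$-fold exponential. As $m\geq1$, we can construct and solve
$H$ in $(k+m)$-fold exponential time.
\qed
\end{proof}

\subsection{Hardness}

The exponentials contributed by the two teams add up, even though the teams have
opposite goals.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix a quantifier prefix and a pattern in which both teams are strict chains. The
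almost-sure problem for reachability objectives in games that conform to the pattern is
$(k+m)$-EXPTIME-hard.
\end{theorem}

\begin{proof}
Recall that $\ell=k+m$. The class $\ell$-EXPTIME is closed under complement and equals
alternating $(\ell-1)$-fold exponential space~\cite{CKS81}. Fix a one-tape alternating
machine $M$ with such a space bound. We may assume that each step is determined by an
existential bit followed by a universal bit, that $M$ never blocks, and that it accepts
if and only if the existential side can avoid the rejecting state forever. Given an
input $w$, let
\[
\lambda_0=n,\qquad \lambda_i=\lambda_{i-1}\cdot2^{\lambda_{i-1}},
\]
where $n\geq|w|+2$ is polynomial in $|w|$ and $M$ uses fewer than $\lambda_{\ell-1}$
cells. We construct a game that the controllers win if and only if $M$ rejects~$w$.

\smallskip\noindent\emph{Tasks.}
Once he is started, player~$i$ writes one letter per round. His word should consist of
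blocks of length $\lambda_{i-1}$, with a mark on the last letter of each block.

For $i<\ell$, the blocks should be the numbers $0,1,2,\dots$ modulo
$2^{\lambda_{i-1}}$, in binary with the least significant bit first. The player
\emph{rings} when he first completes a block, as delimited by his marks, that contains
only ones. If he follows his task, he rings at letter $\lambda_i$. We add a ``player~$0$'',
which is a counter in the state of the game that rings $\lambda_0$ rounds after its start.

Player~$\ell$ never rings. His blocks should be the successive configurations of $M$ on
$w$. Each marked letter also carries an existential bit of his choice. The universal bit
is a public random bit drawn just after that letter.

An \emph{error} is a letter that departs from the task or contains the rejecting state.

\smallskip\noindent\emph{Tests.}
For $0\leq s<t$, the \emph{test} $(s,t)$ examines the first $t$ letters of a player. If
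$s=0$, it checks that they form an initial block: zeros, or the initial configuration
padded with blanks, with a mark only at the end. If $s>0$, it checks that letter $t$ is
the one that should stand one block after letter $s$, and is not rejecting. For a
counter, that letter is determined by letter $s$ and the carry into it. For
player~$\ell$, it is determined, apart from a new existential bit, by letter $s$, its
neighbors in the block, and the two bits that end the block. The test fails if these
data are missing. If $s$ and $t$ are signaled as they occur, then $O(n)$ states suffice
to run a test. For player~$i$ we have:
\begin{compactitem}
\item[(T1)] A word without errors passes every test $(s,s+\lambda_{i-1})$.
\item[(T2)] If the first error is letter $r$, then the test $(s,s+\lambda_{i-1})$ fails
for $s=\max(0,r-\lambda_{i-1})$. Note that $s<r$.
\end{compactitem}

\smallskip\noindent\emph{The game.}
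The game is played in \emph{epochs}, each beginning in $q_0$. Within an epoch, chance
starts the players $\ell,\ell-1,\dots$ in this order, at times
$0=s_\ell\leq s_{\ell-1}\leq\cdots$. Player~$i$ writes his $t$-th letter at time
$s_i+t$. At any time, let $j$ be the least player started so far.

If $j$ rings, say at time $t$, then the test $(s_j-s_{j+1},\,t-s_{j+1})$ is applied to
player $j+1$. If it passes, the game returns to $q_0$. If it fails, the game enters an
absorbing state: a losing sink if $j+1$ is a controller, and the target if $j+1$ is an
adversary. Rings of players other than $j$ are ignored.

At all other times, chance either returns to $q_0$, or draws a public bit and starts any
number of further players (including player~$\ell$ at time~$0$). All these options have
positive probability. There is one more rule. In every round up to and including that of
his start, controller~$k$ must \emph{guess} whether chance starts him in that round. A
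wrong guess sends the game back to~$q_0$.

Everybody observes the public bits, and whether the state is $q_0$, the sink or the
target. In addition, for each player $i\neq k$ with $i\preceq i'$, player $i'$ observes
whether $i$ has been started. The game has polynomial size and conforms to the pattern.
Each player knows his own start, player~$k$ through his guess. Player~$i$ never observes
the start of $i-1$, because the chains are strict and nobody observes the starts of $k$
and~$0$.

\smallskip\noindent\emph{Faults are detected.}
Fix an epoch and its past. Suppose that all players use pure strategies, except that
player~$k$ may instead guess uniformly at random and then follow his task. A
\emph{scenario} for player~$i$ consists of an infinite sequence of public bits and of
start times $s_\ell,\dots,s_i$ that can occur with these bits. It determines what $i$
observes as long as the epoch lasts and nobody else is started, and hence an infinite
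word of player~$i$. Starting $i-1$ does not change this word. Call $i$ \emph{faulty} if
in some scenario his word has an error with no ring at an earlier letter. A player
$i<\ell$ who is not faulty rings at letter $\lambda_i$ in every scenario.

Let $i$ be the least faulty player. We claim that if $i\leq k$, or if $k$ guesses at
random, then a test on $i$ fails in this epoch with positive probability. Take a
scenario in which $i$ is at fault, and $s$ as in (T2). Player~$i$ does not ring in his
first $s$ letters. So chance may start $i-1$ at time $s_i+s$, and then neither start
anybody else nor end the epoch. The guesses do not prevent this: they are over if
$i\leq k$, and random otherwise. Player $i-1$ is not faulty, so he rings
$\lambda_{i-1}$ rounds later, and the test fails by~(T2).

\smallskip\noindent\emph{Correctness.}
Suppose that $M$ rejects $w$. Let the controllers follow their tasks, with $k$ guessing
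at random. By (T1) the sink is never reached. For every profile of the adversaries,
player~$\ell$ is faulty in every epoch, since otherwise his words would let the
existential side avoid rejection. So the least faulty player is an adversary, and the
epoch reaches the target with positive probability. By K\"onig's Lemma it can do so
within a number of rounds that does not depend on the profile, so this probability is
bounded away from~$0$. Every epoch ends almost surely. Hence the target is reached
almost surely against all strategies.

Suppose that $M$ accepts $w$. Let $y$ be the profile in which the adversaries follow
their tasks, with existential bits that avoid rejection. Let $x$ be any profile of the
controllers. If the target is reached with positive probability, then in some epoch a
test on an adversary fails. By (T1), some player rang at the wrong time. This can only
be controller~$k$, who is thus faulty in that epoch. So the least faulty player is a
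controller, and by the claim the sink is reached with positive probability. In all cases
the target is reached with probability less than~$1$. Hence $y$ defeats every strategy
of the controllers.
\qed
\end{proof}

\begin{remark}
Equally informed teammates can be merged in the upper bound, and all but one of them can
be given a single action in the lower bound. So in general the height of the tower is
the number of levels in the first chain plus the number of levels in the second. For
$k=m=1$, hardness holds even if the adversary is more informed. This is compatible with
the EXPTIME bound of~\cite{BGG17} for a better informed opponent, who in that model also
sees the actions of the controller.
\end{remark}

\section{Games with Arbitrary Patterns and Objectives}\label{sec:class}

We now show that Theorem~\ref{thm:upper} was the missing decidable case. The words
closed, open and clopen refer to the Cantor topology.

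\begin{theorem}\label{thm:class}
Fix a pattern, a quantifier prefix, and an $\omega$-regular language $L$. The almost-sure
problem for $L$, on colored games that conform to the pattern, is decidable if and only
if one of the following holds:
\begin{compactenum}[(i)]
\item $L$ is clopen;
\item $L$ is closed, and the controllers form a chain;
\item $L$ is recognized by a deterministic B\"uchi automaton, and both teams are chains.
\end{compactenum}
In case (iii), if $L$ is not closed and the chains are strict, then the problem is
$(k+m)$-EXPTIME-complete.
\end{theorem}

\begin{proof}
\emph{Decidability.} Case (iii) follows from Theorem~\ref{thm:upper}. Let $L$ be closed.
If all plays consistent with some profile $x$ satisfy $L$, then the answer is {\sc Yes}.
Otherwise every $x$ has a consistent history whose colors have no continuation in $L$,
so uniformly random adversaries show that the answer is {\sc No}. The existence of $x$
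is decided by Corollary~\ref{cor:sure} in case (ii). In case (i) it depends on a bounded
number of rounds, and is decided by enumeration.

\smallskip\noindent\emph{Encoding objectives in $L$.}
If $L$ is not closed, then its closure contains an ultimately periodic word
$uv^\omega\notin L$. We can choose $u$ and $v$ so that a deterministic automaton for $L$
is in the same state after $u$ and $uv$. Then $uv^*wz^\omega\subseteq L$ for some finite
words $w,z$. Given a game with an absorbing target, add an initial path colored $u$.
Stretch each round into $|v|$ rounds colored $v$, of which only the last uses the actions
of the players. Replace the target by a lasso colored $wz^\omega$. This reduces
reachability to $L$, and with Theorem~\ref{thm:lower} it proves the last claim of the
theorem. Dually, avoiding an absorbing state reduces to every $L$ that is not open.

If no deterministic B\"uchi automaton recognizes $L$, then by Landweber's
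theorem~\cite{Lan69} a deterministic Muller automaton for $L$ has a reachable accepting
loop that is contained in a rejecting loop. Let $u$ lead to a state of the first loop,
and let $v$ and $w$ traverse the two loops from that state. By taking powers, we may
assume $|v|=|w|$. A word of $u\{v,w\}^\omega$ is in $L$ if and only if it uses $w$
finitely often. So stretching reduces coB\"uchi objectives (the complements of B\"uchi
objectives) to~$L$.

\smallskip\noindent\emph{Undecidability.}
We use the \emph{distributed safety problem}: given a game for two players with arbitrary
observations and an absorbing state $\bot$, is there a profile with no consistent play
that visits $\bot$? It is undecidable~\cite{PR79,PR90,DT11}; we let chance make the
choices of the environment. Any two incomparable teammates $i,j$ of a pattern can take
the two roles. Every other player $i'$ gets a single action. He observes what $i$
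observes if $i\preceq i'$, and what $j$ observes if $j\preceq i'$.

If (i)--(iii) all fail, then one of the following cases applies. In each reduction only
one team has choices, so the prefix plays no role.
\begin{compactitem}
\item \emph{The controllers are not a chain, and $L$ is not clopen.} Two controllers can
avoid $\bot$ almost surely if and only if the distributed safety problem has a solution.
If every step outside $\bot$ moves with probability $1/2$ to a new absorbing target, then
the same holds for reaching that target. One of these two objectives reduces to~$L$.

\item \emph{The adversaries are not a chain, and $L$ is not closed.} Two adversaries take
the roles, and $\bot$ is the target. Every step outside $\bot$ restarts the game, visibly,
with probability $1/2$. If the distributed safety problem has a solution, then the
adversaries avoid $\bot$. Otherwise, by K\"onig's Lemma, there is $N$ such that every
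profile admits a path to $\bot$ of length at most $N$. Then $\bot$ is reached almost
surely against every strategy.

\item \emph{No deterministic B\"uchi automaton recognizes $L$.} It is undecidable whether
a probabilistic B\"uchi automaton accepts some word with positive
probability~\cite{BGB12}. Let all players be blind, and let one adversary choose the
word. The coB\"uchi objective holds almost surely against all his strategies if and only
if there is no such word.\qed
\end{compactitem}
\end{proof}

\begin{remark}
Positive winning, where the condition is $\Prb^{\sigma,\tau}(L)>0$, is the negation of
almost-sure winning for the complement of $L$ with the teams exchanged.
Theorem~\ref{thm:class} therefore classifies it as well.
\end{remark}

\section{Games without Shared Coins}\label{sec:coins}

Adversaries that stand for components of a finite-state system have finite memory.
Against them, the controllers can replace their secret coins by a fixed public sequence,
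which each of them computes from the number of the round.

\begin{theorem}\label{thm:pure}
If both teams are chains, then the following are equivalent:
\begin{compactenum}
\item the controllers have a winning strategy;
\item the controllers have a correct pure profile $x$ such that
$\Prb^{x,\tau}(\Buchi(\T))=1$ for all finite-memory strategies~$\tau$.
\end{compactenum}
In that case $x$ can be chosen computable. For every pattern with two strict chains,
deciding the second statement is $(k+m)$-EXPTIME-complete.
\end{theorem}

\begin{proof}
If the first statement fails, then Theorem~\ref{thm:upper} gives a finite-memory spoiling
strategy, so the second fails too.

Conversely, let $\sigma$ be the finite-memory winning strategy constructed for
Theorem~\ref{thm:upper}, with coins in a set $R$. It is correct for every sequence of
coins. Let $x$ run $\sigma$ on the concatenation of all words of $R^*$, listed by
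increasing length. Fix a finite-memory $\tau$. A \emph{configuration} consists of a state
and the memories of all players. Let $\gamma_1,\dots,\gamma_n$ be the configurations
reachable with positive probability under $\sigma$ and $\tau$. As $\sigma$ is winning,
from each of them some word of coins leads to $\T$ with positive probability.

We construct a single word that works for all of them. Let $w_0$ be empty. Given
$w_{i-1}$, take a configuration that can be reached from $\gamma_i$ with the coins
$w_{i-1}$, and obtain $w_i$ by appending a word that can lead from it to $\T$. Then there
is $\varepsilon>0$ such that from every $\gamma_i$, the coins $w_n$ produce a visit to
$\T$ with probability at least $\varepsilon$. The word $w_n$ has infinitely many disjoint
occurrences in the sequence used by $x$. Hence $\Prb^{x,\tau}(\Buchi(\T))=1$. The
complexity follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.
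\qed
\end{proof}

One may instead give the controllers independent seeds. If they observe the state, then
almost-sure reachability is NP-complete~\cite{BHMST26}. Under partial observation,
independent coins act as incomparable information, which is why our model shares them.

\begin{theorem}\label{thm:indep}
For two controllers with independent seeds and one adversary, it is undecidable whether
$\exists\sigma_1\,\exists\sigma_2\,\forall\tau:\Prb^{\sigma,\tau}(\Reach(\T))=1$. This
holds even if all three players are blind and the transitions are deterministic.
\end{theorem}

\begin{proof}
Given a finite set $\Theta$ of tiles with horizontal and vertical constraints, it is
undecidable whether some torus $\mathbb Z_N^2$ can be tiled~\cite{GK72}. We may require
$N\geq2$. The controllers have actions $\{0,1\}^2\cup\Theta$, and the adversary has
actions $\{0,1\}^4$.

A \emph{block} consists of some number $N\geq2$ of rounds in which the controllers play
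bits, with exactly one $1$ on each track, and one round in which both play a tile. Thus
controller~$i$ names a cell $c_i\in\mathbb Z_N^2$ and a tile $\theta_i$. The adversary
names two cells by the first $1$ on each of his tracks during the $N$ rounds, or by the
last position if there is none. A \emph{violation} occurs if a tile is played other than
at the end of such a block, if $c_1=c_2$ and $\theta_1\neq\theta_2$, or if $c_2$ is the
right or upper neighbor of $c_1$ and the tiles break the corresponding constraint. A
violation leads to a losing sink. Otherwise the target is reached if the adversary has
named $(c_1,c_2)$, and a new block begins if he has not. Finitely many states suffice,
since positions are compared only for equality and for succession modulo~$N$.

Given a tiling, the controllers name uniformly random cells together with their tiles.
There is no violation, and each block reaches the target with probability $N^{-4}$.

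Conversely, let $\sigma_1,\sigma_2$ win almost surely. Let $Z_i$ be the set of action
sequences of controller~$i$ all of whose prefixes have positive probability. No pair in
$Z_1\times Z_2$ produces a violation. Otherwise the adversary could name wrong cells up to
its first violation, and by independence the sink would be reached with positive
probability. In particular, all sequences in $Z_1\cup Z_2$ end their blocks in the same
rounds. If in every block one of the controllers had a cell that he never names, then the
adversary would name it and avoid the target. So in some block both controllers can name
every cell. In that block, every tile that $Z_1$ puts on a cell equals every tile that
$Z_2$ puts on it. These tiles respect the constraints, so they tile the torus.
\qed
\end{proof}

\section{Applications}\label{sec:app}

\noindent{\bf Sequential synthesis.}
In the sequential synthesis problem~\cite{CD14}, the modules of an open system are refined
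in stages, some by the designer and some by an external party. Suppose that the sets of
variables read by the designer's modules are nested, and that the same holds for the
external modules and the environment. Let the designer's modules share coins. The
specification consists of an $\omega$-regular property that they must guarantee on all
runs, and a deterministic B\"uchi property that must hold with probability~$1$.

By Theorem~\ref{thm:upper} the problem is decidable for any number of stages, and each
side may have variables that the other cannot read. Moreover, if the designer can
succeed, then he can fix finite-state implementations for all his stages in advance. In
particular, this covers the four-player games of~\cite{CD14} with arbitrary observations
for players~$1$ and~$2$, since $\{1,3\}$ and $\{2,4\}$ are always chains there.

\smallskip\noindent{\bf Two-player partial-observation stochastic games.}
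The bounds of~\cite{CD14,CLS18} for pure strategies require the adversary to be more
informed. By Theorem~\ref{thm:pure} with $k=m=1$, no such hypothesis is needed for
almost-sure B\"uchi objectives when only the memory of the adversary is restricted.

\begin{corollary}
In two-player stochastic games with arbitrary observations, it is 2-EXPTIME-complete to
decide whether the controller has a pure strategy that satisfies a reachability or B\"uchi
objective almost surely against all finite-memory strategies.
\end{corollary}

\noindent{\bf Fair schedulers.}
Randomized protocols are usually required to make progress only against fair schedulers.
Let $\psi\subseteq B^\omega$ be a nonempty $\omega$-regular set that is closed under adding
and removing finite prefixes, such as ``every process is scheduled infinitely often''. A
profile $y$ is \emph{fair} if the sequence of its actions is in $\psi$ along every infinite
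sequence of states. Let $Y_\psi$ be the set of fair finite-memory profiles.

\begin{theorem}
If both teams are chains, then it is decidable whether the controllers have a correct
strategy that satisfies $\Buchi(\T)$ almost surely against all profiles in $Y_\psi$. If
they have one, then they have a pure one.
\end{theorem}

\begin{proof}
The set $Y_\psi$ is nonempty and countable, and it is closed under residuals and under
$y\mapsto\beta\cdot y$. Repeat the proof of Theorem~\ref{thm:upper} with $Y_\psi$ in place
of $Y$ in the definitions of feasibility and of $F_0$. Lemma~\ref{lem:phase}(a) is
unchanged. So if Eve loses $H$, then Lemma~\ref{lem:spoil} gives a spoiling strategy that
is a mixture of profiles in $Y_\psi$. Every correct strategy fails against one of these
profiles.

If Eve wins, use the strategy of Lemma~\ref{lem:phase}(b) with $N=j$ in the $j$-th phase.
It is still correct. A profile $y\in Y_\psi$ has finitely many residuals, so a single
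bound $N_y$ on the length of the paths to $\T$ works for all of them. From phase $N_y$ on,
each phase visits $\T$ with probability at least $(\eta/|A|)^{N_y}$. Thus the objective
holds almost surely against $y$. Since $Y_\psi$ is countable, almost every seed gives a
pure profile that succeeds against all of $Y_\psi$.

It remains to decide avoidance by profiles in $Y_\psi$. In the safety game used for
avoidance, let the opponent switch at any time to a mode in which he chooses arbitrary
states and safety is no longer required. This mode replaces the safe sink. Require in
addition that the actions of the adversaries satisfy $\psi$. This is a sure
$\omega$-regular objective for a chain, so by Corollary~\ref{cor:sure} we can decide
whether it has a finite-memory solution. Every avoiding profile in $Y_\psi$ is a solution.
Conversely, a finite-memory solution becomes an avoiding profile in $Y_\psi$ if it treats
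the first state of every sequence as the initial state of that game.
\qed
\end{proof}

\end{document}
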